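\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bO}{\boldsymbol{\Omega}}
\newcommand{\bw}{\boldsymbol{\omega}_B}
\renewcommand{\Re}{\mathrm{Re}\,}

\begin{document}

\title{Nonperturbative D'yakonov-Perel' Spin Relaxation with Inelastic
Scattering in a Semiconductor Quantum Well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D'yakonov-Perel' spin relaxation is analyzed at arbitrary spin-orbit strength,
for general inelastic scattering and in a nonquantizing magnetic field. We prove
that the exact spin spectrum of the kinetic equation lies within a sharp,
field-independent factor of the second-order spectrum at every frequency. For an
axially symmetric well in a perpendicular field, we show that the exact
longitudinal lifetime exceeds the motional-narrowing value by at most a time that
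does not depend on the coupling. We also derive Bloch equations with an error
bound valid at all times. In strong fields they violate the relation $T_2=2T_1$
at leading order, by an amount set by the energy relaxation time.
\end{abstract}

\maketitle

\section{Introduction}

The use of electron spins in semiconductor devices is limited by their lifetime.
In III-V quantum wells this lifetime is usually set by the D'yakonov-Perel' (DP)
mechanism \cite{DP,DK}: the spin precesses in a spin-orbit field $\bO_{\bf k}$
that changes at every collision. A perpendicular magnetic field rotates
$\bO_{\bf k}$ and slows the relaxation \cite{Ivchenko}. Puller, Mourokh, Horing
and Smirnov \cite{Puller} derived Bloch equations for this geometry from the
electron-phonon and electron-impurity interactions. When the Zeeman energy is
small compared with the temperature $T$ ($k_B=1$), their result is
\begin{equation}
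\frac{1}{T_1}=\frac{2}{T_2}=\av{\Omega^2}\,\frac{\gamma_0}{\gamma_0^2+\Delta^2}.
\label{old}
\end{equation}
Here $\gamma_0$ is a microscopically determined damping rate of the velocity, and
$\Delta$ is the detuning between the Larmor frequency and the rotation frequency
of $\bO_{\bf k}$. Equation (\ref{old}) is of second order in the spin-orbit
coupling and describes the orbital motion by a single rate.

Other work has removed these restrictions separately. At second order, the theory
covers general field orientations and spin splittings \cite{WJ,Glazov}, Landau
quantization \cite{BB}, and inelastic and electron-electron collisions
\cite{GI,Bronold,Ohno}. Arbitrary coupling has been treated for elastic
scattering on one energy shell \cite{Gridnev,PT,KMS}, most recently by a
matrix-rational approximation for general spin-orbit fields \cite{Kakoi}. In a
strong field, Belykh {\it et al.} \cite{Belykh} estimated that the formula for
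$T_1$ survives when many precessions occur between collisions. To our knowledge,
the combination of strong coupling and general inelastic scattering has been
handled only numerically \cite{Wu}, and no error bound for Eq.~(\ref{old}) or its
generalizations is available.

In the present paper we treat that combination analytically. The results are as
follows.
\begin{enumerate}
\item For any spin-orbit field and any magnetic field, the exact spin spectrum
lies within a factor $1+\eta$ of the second-order spectrum. Here
$\eta\le\Omega_m^2\tau_p\tau_E$, where $\Omega_m=\max|\bO_{\bf k}|$ and $\tau_p$,
$\tau_E$ are the momentum and energy relaxation times. The factor is sharp on
both sides, and $\eta$ need not be small.
\item At zero field, and for the longitudinal spin of an axially symmetric well
in a perpendicular field, the DP lifetime is a lower bound on the true lifetime.
Its absolute error is bounded independently of the coupling.
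\item In the latter geometry, Bloch equations hold at all times with error at
most $6\Omega_m^2\tau_E/|\tau_p^{-1}+i\Delta|$ when this quantity is small. They
contain a dephasing rate that is absent from Eq.~(\ref{old}) and that can
dominate $1/T_2$ in strong fields.
\item For Langevin orbital motion the lifetime is an explicit continued fraction.
When energy relaxation is slow, the decay law has a closed form.
\end{enumerate}

As in Ref.~\cite{Puller}, the analysis has two stages. We first characterize the
orbital motion, keeping the whole collision operator. We then solve for the spin,
without expanding in the coupling. The estimates use norms defined by the
collision operator. This technique is familiar from Kohler's variational
principle \cite{Kohler} and from resolvent bounds on effective diffusivities
\cite{AM,LQSY}. All results are proved for the kinetic equation stated next.

\section{Formulation}

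The Hamiltonian is
\begin{equation}
H=E_{\bf k}+\frac{\hbar}{2}(\bw+\bO_{\bf k})\cdot\boldsymbol{\sigma}+U+H_{ph},
\qquad E_{-\bf k}=E_{\bf k},\quad \bO_{-\bf k}=-\bO_{\bf k}.
\end{equation}
Here $\hbar{\bf k}$ is the kinetic momentum, $\bw=g\mu_B{\bf B}/\hbar$, and $U$
is the spin-independent coupling to phonons and impurities. We treat $U$ in the
Born approximation. The precession, cyclotron and collision frequencies are taken
small compared with $T/\hbar$ (or with the Fermi energy over $\hbar$, for elastic
scattering in a degenerate gas). Their ratios to one another are arbitrary.

Let $f_{\bf k}$ be the equilibrium occupation, and write the nonequilibrium spin
density as $f_{\bf k}(1-f_{\bf k}){\bf S}_{\bf k}$. It obeys the standard
linearized kinetic equation \cite{Glazov,Bronold,Wu}
\begin{equation}
\partial_t{\bf S}=-L{\bf S},\qquad L=L_0-\bO\times,\qquad L_0=A+C-\bw\times .
\label{kin}
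\end{equation}
Here $A$ is the collision operator and $C=\dot{\bf k}\cdot\partial_{\bf k}$ is
the Lorentz term. In a well with a perpendicular field,
$C=\omega_c\partial_\varphi$, where $\varphi$ is the polar angle of ${\bf k}$.

We denote by $\av{\cdot}$ the average with weight proportional to
$f_{\bf k}(1-f_{\bf k})$, and put
\begin{equation}
\av{a|b}=\av{a^*\cdot b},\qquad \|a\|^2=\av{a|a},\qquad \delta a=a-\av a .
\end{equation}
The operators $C$, $\bw\times$ and $\bO\times$ are anti-Hermitian. The operator
$C$ annihilates constants and commutes with ${\bf k}\to-{\bf k}$.

For a constant unit vector $e$, possibly complex, the spin correlation function
and its Laplace transform are
\begin{equation}
P(t)=\av{e|\exp(-Lt)e},\qquad F(s)=\av{e|(s+L)^{-1}e}.
\end{equation}
The function $\pi^{-1}\Re F(i\omega+0)$ is the normalized spin noise spectrum, or
resonance line shape. The value ${\cal T}=F(0^+)$ is the lifetime that determines
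the polarization under steady pumping.

\section{Orbital Dynamics}

The golden-rule scattering rate, with $(q_x,q_y)={\bf k}-{\bf k}'$, is
\begin{align}
W_{\bf kk'}=\frac{2\pi}{\hbar}\sum_{q_z}\Big\{&|c_{\bf q}|^2
\big[(N_{\bf q}+1)\delta(E_{\bf k}-E_{\bf k'}-\hbar\omega_{\bf q})
+N_{\bf q}\delta(E_{\bf k}-E_{\bf k'}+\hbar\omega_{\bf q})\big]\nonumber\\
&+\overline{|U_{\bf q}|^2}\,\delta(E_{\bf k}-E_{\bf k'})\Big\}.
\end{align}
The first line is summed over the optical and acoustic branches, with Bose
factors $N_{\bf q}$. The matrix elements include the form factor of the well.
Detailed balance gives
\begin{equation}
\av{{\bf S}|A{\bf S}}=
\frac{\sum_{\bf kk'}W_{\bf kk'}f_{\bf k}(1-f_{\bf k'})
|{\bf S}_{\bf k}-{\bf S}_{\bf k'}|^2}{2\sum_{\bf k}f_{\bf k}(1-f_{\bf k})}.
\end{equation}
Thus $A$ is real, self-adjoint and nonnegative. It acts alike on all spin
components, annihilates constants, and commutes with ${\bf k}\to-{\bf k}$. We use
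only these properties and the gap assumption (\ref{gap}) below. Any other
spin-conserving collision term that shares them, such as linearized
electron-electron scattering, may be included.

Split the functions of ${\bf k}$ into the constants ${\cal H}_0$, the odd
functions ${\cal H}_o$, and the even functions of zero mean ${\cal H}_e$. Each
subspace is invariant under $L_0$. We assume finite relaxation times
$\tau_p\le\tau_E$ such that
\begin{equation}
A\ge1/\tau_p\ \text{ on }{\cal H}_o,\qquad A\ge1/\tau_E\ \text{ on }{\cal H}_e .
\label{gap}
\end{equation}
The slowest mode in ${\cal H}_e$ is normally that of energy relaxation. Define
\begin{equation}
\|a\|_A^2=\av{a|Aa},\qquad \|b\|_*^2=\av{b|A^{-1}b}\quad(\av b=0),
\end{equation}
so that $|\av{a|b}|\le\|a\|_A\|b\|_*$. Let $\eta$ be the smallest number for
which
\begin{equation}
|\av{a|\bO\times b}|^2\le\eta\,\|a\|_A^2\|b\|_A^2
\qquad(a\in{\cal H}_e,\ b\in{\cal H}_o).
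\label{eta}
\end{equation}
The number $\eta$ does not involve the magnetic field, and Eq.~(\ref{gap}) gives
$\eta\le\Omega_m^2\tau_p\tau_E$. Except in the model described at the end of this
section, we cut the band off at a finite energy and take $A$ and $\bO$ bounded.

We call the well {\it axially symmetric} if the band and the scattering are
invariant under in-plane rotations and reflections, and if
\begin{equation}
\Omega_z=0,\qquad \Omega_x+i\Omega_y=\Omega(E)e^{i\theta},\qquad
\theta=n\varphi+\theta_0,\quad n\text{ odd}.
\end{equation}
The linear Dresselhaus field of Ref.~\cite{Puller} has $n=-1$, and the Rashba
field has $n=1$. For a perpendicular field we set $\Delta=\omega_B-n\omega_c$.
With $\omega_B$ carrying the sign of $g$, the Dresselhaus detuning is
$\omega_B+\omega_c$, as in Ref.~\cite{Belykh}; Eq.~(\ref{old}) is to be read with
this sign.

On functions $h(E)e^{\pm im\theta}$, the operator $A$ acts as a real self-adjoint
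operator $A_m$ on $h$. We choose $\tau_p$ so that also $A_2\ge1/\tau_p$. The
single-rate description behind Eq.~(\ref{old}) amounts to replacing $A_1$ by the
number $\gamma_0$.

Our explicit example is the {\it Langevin model}. The electrons are
nondegenerate, and their velocity obeys the Langevin equation of
Ref.~\cite{Puller}, with friction $\gamma_0$ and a white Gaussian force. We add
isotropic elastic scattering at a rate $\gamma_{el}\ge0$, and take $n=\pm1$. Put
\begin{equation}
x=E/T,\qquad \Omega^2=Wx,\qquad \nu=2\gamma_0,\qquad \gamma=\gamma_0+\gamma_{el}.
\end{equation}
The averaging weight is $e^{-x}$, so $W=\av{\Omega^2}$. The eigenfunctions of
$A_m$ are the Laguerre functions $x^{m/2}L_j^{(m)}(x)$, $j\ge0$. Their
eigenvalues are $j\nu$, $\gamma+j\nu$ and $\gamma+\gamma_0+j\nu$ for $m=0,1,2$.
This model needs no cutoff, because $\Omega$ is bounded relative to $A^{1/2}$ and
$C$ commutes with $A$. In particular, $\eta$ is finite.

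\section{Spin Dynamics}

\subsection{Accuracy of the second-order theory}

The second-order theory, before any Markov approximation, is
\begin{equation}
F^{(2)}(s)=e^\dagger\,[\,s-\bw\times+\,\Gamma(s)]^{-1}e,\qquad
\Gamma(s)\,{\bf a}=-\big\langle\bO\times(s+L_0)^{-1}(\bO\times{\bf a})\big\rangle ,
\label{born}
\end{equation}
where $\Gamma(s)$ is the frequency-dependent DP tensor. Let $P^{(2)}(t)$ be the
inverse Laplace transform of $F^{(2)}$. The following comparison is proved in
Appendix A. It needs neither axial symmetry nor a particular dimension.

\begin{theorem}
For every spin-orbit strength, every magnetic field and every $s$ with
$\Re s>0$,
\begin{equation}
\frac{\Re F^{(2)}(s)}{1+\eta}\ \le\ \Re F(s)\ \le\ (1+\eta)\,\Re F^{(2)}(s).
\label{main}
\end{equation}
Moreover, $|F-F^{(2)}|\le\eta\,\Re F^{(2)}$, and $|P(t)-P^{(2)}(t)|\le\eta$ for
all $t\ge0$. If $e$ lies in a symmetry sector of the problem, $\eta$ may be
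computed within that sector.
\end{theorem}

The bound is relative, so it controls the height of an arbitrarily narrow line as
well as its wings. It applies, for example, to any mixture of Rashba, linear
Dresselhaus and cubic Dresselhaus terms in a tilted field.

\subsection{Exact solution in a perpendicular field}

Consider an axially symmetric well with ${\bf B}\parallel z$. With
$S_\pm=S_x\pm iS_y$, the spin-orbit terms of Eq.~(\ref{kin}) are
$\dot S_\pm=\mp i\Omega_\pm S_z$ and
$\dot S_z=\frac i2(\Omega_+S_--\Omega_-S_+)$. For each integer $j$ the equation
therefore closes on
\begin{equation}
S_+=\sqrt2\,a_+(E)e^{i(j+1)\theta},\qquad S_z=a_z(E)e^{ij\theta},\qquad
S_-=-\sqrt2\,a_-(E)e^{i(j-1)\theta}.
\end{equation}
This reduction is known for elastic scattering \cite{Gridnev,PT}; here the rates
become operators in energy.

The longitudinal spin lies in the sector $j=0$, with components $(a_z,a_-,a_+)$.
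The transverse spin lies in the sector $j=-1$, with components $(a_+,a_z,a_-)$,
from which we remove the factor $e^{i\omega_Bt}$. With $b=\Omega(E)/\sqrt2$, the
generators are
\begin{equation}
L_\parallel=\begin{pmatrix}A_0&ib&ib\\ ib&A_1+i\Delta&0\\ ib&0&A_1-i\Delta
\end{pmatrix},\qquad
L_\perp=\begin{pmatrix}A_0&ib&0\\ ib&A_1+i\Delta&ib\\ 0&ib&A_2+2i\Delta
\end{pmatrix}.
\label{LL}
\end{equation}
In both cases $e=(1,0,0)$. Eliminating the last two components gives, exactly,
\begin{align}
F_\parallel(s)&=\Big\langle\Big[s+A_0+\Omega\,
\frac{s+A_1}{(s+A_1)^2+\Delta^2}\,\Omega\Big]^{-1}1\Big\rangle ,\label{Fpar}\\
F_\perp(s)&=\Big\langle\Big[s+A_0+b\,\big[s+A_1+i\Delta
+b\,(s+A_2+2i\Delta)^{-1}b\big]^{-1}b\Big]^{-1}1\Big\rangle .\label{Fperp}
\end{align}

Equation (\ref{Fperp}) shows that Theorem 1 is sharp. On a single energy shell,
$A_0=0$ and $A_m=1/\tau_m$, and the transverse sector has $\eta=b^2\tau_1\tau_2$.
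The function $F_\perp^{(2)}$ is obtained by dropping the innermost term.
\begin{itemize}
\item At $\Delta=0$ and $s\to0$, one finds
$F_\perp=(1+\eta)/(b^2\tau_1)=(1+\eta)F_\perp^{(2)}$.
\item At $\Delta=\Omega/2$ and $s\to-i\Omega$, one finds
$\Re F_\perp=\tau_1/[2(1+\eta)]=\Re F_\perp^{(2)}/(1+\eta)$.
\end{itemize}
Both ends of Eq.~(\ref{main}) are thus attained for every $\eta$.

\subsection{The lifetime at arbitrary coupling}

For the lifetime a much stronger statement holds in two cases:
\begin{itemize}
\item[(a)] an axially symmetric well with ${\bf B}$ and $e$ along $z$, where we
put $M=\Omega A_1(A_1^2+\Delta^2)^{-1}\Omega$, acting on functions of energy;
\item[(b)] $B=0$ with arbitrary $\bO_{\bf k}$ and $e$, where we put
$M{\bf S}=-\bO\times A^{-1}(\bO\times{\bf S})$, acting on even functions.
\end{itemize}
In both cases $M\ge0$. Its average on constants is the DP rate $\Gamma$, a number
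in (a) and a tensor in (b). We assume that $\Gamma$ is invertible.

\begin{theorem}
Let ${\cal T}_{DP}=e^\dagger\Gamma^{-1}e$ and $h=e-M\Gamma^{-1}e$. In cases (a)
and (b),
\begin{equation}
{\cal T}={\cal T}_{DP}+\av{h|(A+M)^{-1}h},\qquad
{\cal T}_{DP}\le{\cal T}\le{\cal T}_{DP}+\|h\|_*^2 .
\label{life}
\end{equation}
The time $\|h\|_*^2\le\tau_E\|h\|^2$ is unchanged when $\bO$ is multiplied by a
constant. The excess ${\cal T}-{\cal T}_{DP}$ is a nonincreasing function of the
coupling strength, and tends to $\|h\|_*^2$ at weak coupling.
\end{theorem}

The proof is given in Appendix A. The theorem holds even when $P(t)$ oscillates
and no Bloch equation applies. In case (a), $M$ decreases with $|\Delta|$, so
detuning lengthens the lifetime at every coupling.

\subsection{Bloch equations}

Return to the axially symmetric well with ${\bf B}\parallel z$. Introduce the
function of energy
\begin{equation}
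\Sigma=\Omega\,(A_1+i\Delta)^{-1}\Omega=\Sigma'+i\Sigma'',
\end{equation}
where the inverse acts on the function $\Omega(E)$. Define
\begin{gather}
\frac1{T_1}=\av{\Sigma'}-\|\delta\Sigma'\|_*^2,\qquad
\frac1{T_2}=\frac1{2T_1}+\frac14\|\delta\Sigma\|_*^2,\label{times}\\
\omega_{so}=-\frac12\av{\Sigma''}
+\frac12\av{\delta\Sigma'\,A_0^{-1}\delta\Sigma''}.\label{shift}
\end{gather}
The terms linear in $\Sigma$ are the known DP rate and frequency shift
\cite{Glazov,PT}.

\begin{theorem}
Suppose that $\epsilon\equiv\Omega_m^2\tau_E/|\tau_p^{-1}+i\Delta|\le1/8$. Then,
for all $t\ge0$,
\begin{equation}
\big|P_\parallel(t)-e^{-t/T_1}\big|\le6\epsilon,\qquad
\big|P_\perp(t)-e^{i\omega_{so}t-t/T_2}\big|\le6\epsilon .
\label{bloch}
\end{equation}
\end{theorem}

The proof is given in Appendix B. It also provides a bound,
Eq.~(\ref{post}), that needs no energy cutoff. The condition on $\epsilon$ is met
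at weak coupling in any field, and at any fixed coupling once $|\Delta|$ is large
enough. The theorem therefore covers $\Omega\tau_p\gg1$, where it confirms the
estimate of Ref.~\cite{Belykh} for $T_1$.

At $\Delta=0$ the terms quadratic in $\Sigma$ are corrections of relative order
$\epsilon$. This changes in a strong field. For large $|\Delta|$,
$\Sigma''\simeq-\Omega^2/\Delta$ and $\Sigma'\simeq\Omega A_1\Omega/\Delta^2$, so
the two terms of $1/T_2$ both fall as $\Delta^{-2}$. Since $\epsilon\to0$, the
Bloch equations become exact, with
\begin{equation}
\lim_{|\Delta|\to\infty}\frac{T_1}{T_2}=\frac12
+\frac{\|\delta(\Omega^2)\|_*^2}{4\av{\Omega A_1\Omega}}
\label{ratio}
\end{equation}
at every spin-orbit strength. The relation $T_2=2T_1$ thus fails whenever
$\Omega^2$ varies over the thermal distribution.

The reason is that an electron of energy $E$ has its Larmor frequency shifted by
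$\Omega^2(E)/2\Delta$, and energy relaxation narrows the spread of these shifts
only slowly. The effect resembles dephasing by an energy-dependent $g$-factor
\cite{Bronold}, and the dephasing of a two-level system by a thermal oscillator
\cite{Dykman,Clerk}. For a Gaussian-Markov transverse field, deviations from
$T_2=2T_1$ were found in fourth-order perturbation theory by Budimir and Skinner
\cite{BS}. Equations (\ref{bloch}) and (\ref{ratio}) hold for a general collision
operator, and their error is controlled.

\subsection{The Langevin model}

In this model $\Sigma=Wx/(\gamma+i\Delta)$ and $\|\delta x\|_*^2=1/\nu$. Equation
(\ref{ratio}), which remains valid here (Appendix B), becomes
\begin{equation}
\frac{T_1}{T_2}\to\frac12+\frac{W}{4\nu\gamma}.
\end{equation}
For example, $\sqrt W/\gamma=0.1$ and $\gamma/\nu=200$ give $T_2=T_1$, although
the usual condition for motional narrowing is well satisfied.

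The exact longitudinal lifetime, derived in Appendix C, is
\begin{equation}
{\cal T}=R_0+\cfrac1{\nu+\cfrac1{R_1+\cfrac1{2\nu+\cfrac1{R_2+\cdots}}}},\qquad
R_j=\frac{(\gamma+j\nu)^2+\Delta^2}{(j+1)\,W\,(\gamma+j\nu)} .
\label{ladder}
\end{equation}
(Continued fractions for Gaussian-Markov fields appear in Ref.~\cite{Shibata}.)
For $\gamma_{el}=0$, the first term $R_0$ is the $T_1$ of Eq.~(\ref{old}). That
value therefore underestimates the true lifetime by less than $1/2\gamma_0$, at
all couplings and fields.

It has long been recognized that a thermally averaged DP rate presupposes fast
energy relaxation \cite{OO}. In this model the full crossover to slow energy
relaxation can be found. Let $\kappa=W\gamma/(\gamma^2+\Delta^2)$ for
$P_\parallel$, and $\kappa=W/[2(\gamma+i\Delta)]$ for $P_\perp$. Put
$q=\sqrt{1+4\kappa/\nu}$, with $\Re q>0$.

\begin{theorem}
As $\gamma\to\infty$ with $\nu$, $\kappa$ and $\Delta/\gamma$ fixed, uniformly in
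$t\ge0$,
\begin{equation}
P(t)=\frac{4q\,e^{-(q-1)\nu t/2}}{(q+1)^2-(q-1)^2e^{-q\nu t}}+O(\gamma^{-1/2}).
\label{closed}
\end{equation}
\end{theorem}

The proof is in Appendix C. The function in Eq.~(\ref{closed}) is the known
average for a quadratic functional of a damped oscillator \cite{Dykman,Clerk};
the theorem shows that it governs DP relaxation. It interpolates between
$e^{-\kappa t}$ for $\nu\gg|\kappa|$ and $1/(1+\kappa t)$ for $\nu\to0$.

Its long-time decay rate is $\nu(\Re q-1)/2$. For $|\Delta|\gg\gamma$ and
$|\kappa|\gg\nu$, this rate is $\sqrt{\nu W\gamma}/|\Delta|$ for the longitudinal
spin and $\frac12\sqrt{\nu W/|\Delta|}$ for the transverse spin. The $B^{-2}$ law
of Eq.~(\ref{old}) is then replaced by $B^{-1}$ and $B^{-1/2}$, respectively.
Since $\sqrt W/\gamma\to0$ in Theorem 4, no error bound of the form
(\ref{bloch}) can depend on $\Omega\tau_p$ alone.

\section{Conclusions}

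We have extended the theory of DP relaxation to arbitrary spin-orbit strength in
the presence of general inelastic scattering. The second-order spectrum is
accurate to within the sharp factor $1+\eta$, in any field and for any spin-orbit
anisotropy. In an axially symmetric well with a perpendicular field, the
longitudinal DP lifetime is a lower bound whose absolute error is bounded
independently of the coupling. The Bloch equations hold there at all times with
an explicit error. Their transverse rate contains an additional dephasing term,
and the strong-field ratio $T_1/T_2$ provides a measure of the energy relaxation
time.

The proofs start from the kinetic equation (\ref{kin}). They do not cover Landau
quantization, an energy-dependent $g$-factor, or the noncentrosymmetric
scatterers of Ref.~\cite{PT}. We have made no comparison with experiment.

\appendix

\section{Proofs of Theorems 1 and 2}

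{\it Theorem 1.} Since $\bO$ is odd, $\bO\times$ connects ${\cal H}_o$ only with
${\cal H}_0$ and ${\cal H}_e$. Let $V$ consist of the two blocks of $-\bO\times$
between ${\cal H}_o$ and ${\cal H}_e$, and put $L^{(2)}=L-V$. Then $V$ is
anti-Hermitian, and $L^{(2)}$ leaves ${\cal H}_0\oplus{\cal H}_o$ and
${\cal H}_e$ invariant. Write $R=(s+L)^{-1}$ and $R^{(2)}=(s+L^{(2)})^{-1}$.
Eliminating ${\cal H}_o$ shows that $\av{e|R^{(2)}e}$ is the function $F^{(2)}$
of Eq.~(\ref{born}).

Both $L$ and $L^{(2)}$ have Hermitian part $A$. Hence
\begin{equation}
\Re\av{a|(s+L)a}=\Re\av{a|(s+L^{(2)})a}=\|a\|_A^2+(\Re s)\|a\|^2\equiv\|a\|_s^2 .
\label{diss}
\end{equation}
The three subspaces are orthogonal in this norm. Equation (\ref{eta}) and the
Cauchy-Schwarz inequality give $|\av{a|Vb}|\le\sqrt\eta\,\|a\|_s\|b\|_s$ for all
$a$ and $b$. Taking $a=RVb$ or $a=R^{(2)}Vb$ in Eq.~(\ref{diss}), we obtain
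\begin{equation}
\|RVb\|_s\le\sqrt\eta\,\|b\|_s,\qquad \|R^{(2)}Vb\|_s\le\sqrt\eta\,\|b\|_s .
\label{RV}
\end{equation}

Let $X=Re$, $Y=R^{(2)}e$ and $\tilde Y=R^{(2)\dagger}e$. By Eq.~(\ref{diss}),
\begin{equation}
\Re F=\|X\|_s^2,\qquad \Re F^{(2)}=\|Y\|_s^2=\|\tilde Y\|_s^2 .
\end{equation}
The resolvent identity reads $R=R^{(2)}-R^{(2)}VR^{(2)}+R^{(2)}VRVR^{(2)}$. Its
middle term does not contribute to $F$, because
$\tilde Y\in{\cal H}_0\oplus{\cal H}_o$ while $VY\in{\cal H}_e$. Therefore
\begin{equation}
|F-F^{(2)}|=|\av{\tilde Y|VRVY}|\le\eta\,\|\tilde Y\|_s\|Y\|_s=\eta\,\Re F^{(2)} .
\label{diff}
\end{equation}
This includes the upper bound in Eq.~(\ref{main}).

For the lower bound, write $X=X'+X_e$ with $X'\in{\cal H}_0\oplus{\cal H}_o$ and
$X_e\in{\cal H}_e$. Projecting $(s+L)X=e$ onto ${\cal H}_0\oplus{\cal H}_o$ gives
$(s+L^{(2)})X'+VX_e=e$, that is, $Y=X'+R^{(2)}VX_e$. By Eq.~(\ref{RV}),
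\begin{equation}
\|Y\|_s\le\|X'\|_s+\sqrt\eta\,\|X_e\|_s\le\sqrt{1+\eta}\;\|X\|_s .
\end{equation}
Squaring gives the lower bound.

To pass to the time domain, extend $P$ by $P(-t)=P(t)^*$. For $\sigma>0$, the
continuous function $e^{-\sigma|t|}P(t)$ has the nonnegative Fourier transform
$2\,\Re F(\sigma+i\omega)$. Hence, for $t\ge0$,
\begin{equation}
e^{-\sigma t}P(t)=\int\frac{d\omega}{\pi}\,e^{i\omega t}\,\Re F(\sigma+i\omega).
\end{equation}
The same holds for $P^{(2)}$, and at $t=0$ both integrals equal one. Equation
(\ref{diff}) then gives $e^{-\sigma t}|P-P^{(2)}|\le\eta$, and we let
$\sigma\to0$. Every step can be carried out inside a symmetry sector. This proves
Theorem 1.

{\it Theorem 2.} The operator $A+M$ is strictly positive, because $A$ has a gap
on functions of zero mean, $M\ge0$, and $\Gamma>0$. We may therefore let
$s\to0$, which gives ${\cal T}=\av{e|(A+M)^{-1}e}$. In case (a) this follows from
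Eq.~(\ref{Fpar}). In case (b) it follows by eliminating the odd part of
${\bf S}$.

The constant $z=\Gamma^{-1}e$ satisfies $(A+M)z=e-h$. Also $\av h=0$, so
$\av{z|h}=0$. Substituting $e=(A+M)z+h$ on both sides of $(A+M)^{-1}$ gives the
identity in Eq.~(\ref{life}). The excess is
\begin{equation}
\av{h|(A+M)^{-1}h}=\sup_u\big[\,2\,\Re\av{h|u}-\|u\|_A^2-\av{u|Mu}\,\big].
\end{equation}
It is nonnegative, and dropping the last term bounds it by $\|h\|_*^2$. Under
$\bO\to\lambda\bO$ we have $M\to\lambda^2M$, while $h$ is unchanged. The supremum
is therefore nonincreasing in $\lambda^2$, and it tends to $\|h\|_*^2$ as
$\lambda\to0$. This proves Theorem 2.

\section{Proof of Theorem 3}

Let $L$ be either matrix in Eq.~(\ref{LL}). Suppose that
$\dot\psi+L\psi=r(t)$, where the first component of $r$ has zero mean. The
difference $d(t)=\psi(t)-e^{-Lt}\psi(0)$ satisfies
\begin{equation}
\frac{d}{dt}\|d\|^2=-2\|d\|_A^2+2\,\Re\av{d|r}\le\frac12\|r\|_*^2,
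\qquad\text{so}\qquad
\|d(t)\|^2\le\frac12\int_0^\infty\|r\|_*^2\,dt' .
\label{energy}
\end{equation}

We now construct an approximate eigenvector. Write vectors as $(u,w,v)$. In the
transverse sector, put $J=b$ and $K=A_1+i\Delta$. In the longitudinal sector, $w$
has two components and $v$ is absent; there we put $J=(b,b)^T$ and
$K={\rm diag}(A_1+i\Delta,A_1-i\Delta)$.

Let $N=J^TK^{-1}J$, and let $G=G'+iG''$ be the result of applying $N$ to the
constant $1$. Thus $G=\Sigma/2$ in the transverse sector and $G=\Sigma'$ in the
longitudinal one. Define
\begin{equation}
y=-A_0^{-1}\delta G,\quad w=-iK^{-1}J(1+y),\quad
v=-i(A_2+2i\Delta)^{-1}bw,\quad \mu=\av{N(1+y)},
\end{equation}
where $\av y=0$. Since $N$ is symmetric,
$\mu=\av G-\av{\delta G\,A_0^{-1}\delta G}$. By Eqs.~(\ref{times}) and
(\ref{shift}), this equals $1/T_2-i\omega_{so}$ in the transverse sector and
$1/T_1$ in the longitudinal one.

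With $\chi=(y,w,v)$ and $\psi=e+\chi$, direct substitution gives
\begin{equation}
r\equiv(L-\mu)\psi=\big(\delta(Ny),\,ibv,\,0\big)-\mu\chi .
\label{res}
\end{equation}
The first component of $r$ has zero mean. If $\Re\mu>0$, we may apply
Eq.~(\ref{energy}) to $e^{-\mu t}\psi$. It shows that
$d=e^{-\mu t}\psi-e^{-Lt}\psi$ obeys
\begin{equation}
\|d\|\le\rho\equiv\frac{\|r\|_*}{2\sqrt{\Re\mu}} .
\end{equation}

The matrix $L$ is symmetric with respect to the bilinear form
$(a,b)=\av{a\cdot b}$, and $(e,\chi)=0$. Inserting $e=\psi-\chi$ into
$P=(e,e^{-Lt}e)$ gives
\begin{equation}
P-e^{-\mu t}=(\chi,e^{-Lt}\chi)-e^{-\mu t}(\chi,\chi)-(e-\chi,d).
\end{equation}
Since $e^{-Lt}$ is a contraction,
\begin{equation}
|P(t)-e^{-\mu t}|\le2\|\chi\|^2+\rho\sqrt{1+\|\chi\|^2}.
\label{post}
\end{equation}

It remains to estimate $\chi$ and $\rho$. Put $D=|\tau_p^{-1}+i\Delta|$ and
$\xi=\Omega_m^2/D$. Then $\xi\tau_E=\epsilon$ and $\Omega_m^2/D^2\le\epsilon$.
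The norms of $J$ and $b$ are at most $\Omega_m$, and those of $K^{-1}$ and
$(A_2+2i\Delta)^{-1}$ are at most $1/D$. It follows that $\|N\|\le\xi$ and
\begin{equation}
\|y\|\le\epsilon,\quad |\mu|\le(1+\epsilon)\xi,\quad
\|w\|\le\sqrt\epsilon\,(1+\epsilon),\quad \|v\|\le\sqrt\epsilon\,\|w\|,\quad
\|bv\|\le\xi\|w\| .
\label{sizes}
\end{equation}
For $\epsilon\le1/8$ this gives
$\|\chi\|^2\le\epsilon^2+\epsilon(1+\epsilon)^3\le1.55\,\epsilon$.

To bound $\rho$ we must compare $r$ with $\Re\mu$, which can be much smaller than
$|\mu|$. Let $w_0=-iK^{-1}J1$, and set
\begin{equation}
\alpha^2=\av{G'}=\|w_0\|_A^2,\qquad \beta^2=\|\delta G\|_*^2=\|y\|_A^2,\qquad
\Lambda=\alpha^2+\beta^2 .
\end{equation}
We have $G'=J^T(K^{-1})^\dagger A_1K^{-1}J1$. Also
$\|A_1^{1/2}K^{-1}\|^2\le1/D$, because $a/(a^2+\Delta^2)\le1/D$ for
$a\ge1/\tau_p$. Hence $\|G'\|^2\le\xi\alpha^2$, and so
$\|\delta G'\|_*^2\le\epsilon\alpha^2$. Consequently
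\begin{equation}
\Re\mu=\Lambda-2\|\delta G'\|_*^2\ge(1-2\epsilon)\Lambda .
\end{equation}

The gap conditions give $\|y\|^2\le\tau_E\beta^2$ and
\begin{equation}
\|w\|\le\|w_0\|+\sqrt\epsilon\,\|y\|\le\sqrt{\tau_E}\,(\alpha+\sqrt\epsilon\,\beta)
\le\sqrt{(1+\epsilon)\tau_E\Lambda}.
\end{equation}
Therefore $\|\chi\|^2\le[1+(1+\epsilon)^2]\,\tau_E\Lambda$. By Eqs.~(\ref{res})
and (\ref{sizes}), $\|r\|_*\le\sqrt{\tau_E}\,(2+\epsilon)\,\xi\,\|\chi\|$.
Combining these estimates,
\begin{equation}
\rho\le\frac{(2+\epsilon)\sqrt{1+(1+\epsilon)^2}}{2\sqrt{1-2\epsilon}}\;\epsilon
\le1.9\,\epsilon .
\end{equation}
The right-hand side of Eq.~(\ref{post}) is thus at most
$3.1\,\epsilon+1.1\times1.9\,\epsilon<6\epsilon$. This proves Theorem 3.

Equation (\ref{post}) itself does not use the boundedness of $\Omega$. In the
Langevin model, the components of $\chi$ and $r$ are polynomials in $\sqrt x$ of
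fixed degree. As $|\Delta|\to\infty$, one has $\chi=O(|\Delta|^{-1})$ and
$r=O(\Delta^{-2})$, while $\Delta^2\,\Re\mu$ tends to a positive constant. The
error is then $O(|\Delta|^{-1})$, so Eq.~(\ref{ratio}) holds in that model too.

\section{Solution of the Langevin model}

{\it Lifetime.} The functions $l_j=L_j(x)$ and
$m_j=\sqrt{x/(j+1)}\,L_j^{(1)}(x)$ are orthonormal eigenbases of $A_0$ and $A_1$.
They satisfy $\sqrt x\,m_j=\sqrt{j+1}\,(l_j-l_{j+1})$. For $u=\sum_ju_jl_j$ it
follows that
\begin{equation}
\av{u|(A_0+M)u}=\sum_{j\ge0}\Big[j\nu\,|u_j|^2+\frac{|u_j-u_{j+1}|^2}{R_j}\Big].
\end{equation}
This is the dissipation in a ladder with series resistances $R_j$ and shunt
conductances $j\nu$. The lifetime $\av{l_0|(A_0+M)^{-1}l_0}$ is the input
resistance of the ladder, which is Eq.~(\ref{ladder}). Grounding or cutting the
ladder at any node gives a lower or an upper bound, respectively. These bounds
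converge to each other by the Seidel-Stern criterion, since the positive partial
denominators have a divergent sum.

{\it Theorem 4.} We have $A_0=-\nu[x\partial_x^2+(1-x)\partial_x]$. The equation
\begin{equation}
\dot u=-A_0u-\kappa xu,\qquad u(0)=1,
\label{red}
\end{equation}
is solved by $u=e^{-p(t)x}/\phi(t)$, provided that
$\dot p=\kappa-\nu p-\nu p^2$ and $\dot\phi=\nu p\phi$, with $p(0)=0$ and
$\phi(0)=1$. Then $\ddot\phi+\nu\dot\phi=\nu\kappa\phi$, which gives
\begin{equation}
\phi=e^{(q-1)\nu t/2}\,\frac{(q+1)+(q-1)e^{-q\nu t}}{2q}.
\end{equation}
Since $\Re\kappa>0$, we have $\Re q>1$. Hence $\phi$ never vanishes, $1/\phi$
decays exponentially, and $p$ is bounded. Also $\Re p\ge0$, because
$\Re\dot p>0$ whenever $\Re p=0$. The average $\av u=1/(\phi+\dot\phi/\nu)$ is
the leading term of Eq.~(\ref{closed}).

In Eq.~(\ref{energy}) take $\psi=(u,w,0)$ with $w=-ibu/(\gamma+i\Delta)$ in the
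transverse sector. In the longitudinal sector take the two components
$w=-ibu/(\gamma\pm i\Delta)$. In the stated limit $W=O(\gamma)$, so
$w=O(\gamma^{-1/2})$. The residual $\dot\psi+L\psi$ has the following components.
\begin{itemize}
\item The $u$ component vanishes, by Eq.~(\ref{red}).
\item The $w$ component is $\dot w+(A_1-\gamma)w$, where the operator
$A_1-\gamma$ does not depend on $\gamma$.
\item The $v$ component, present only in the transverse sector, is $\kappa xu$.
\end{itemize}
Each component is $u$ times a polynomial in $\sqrt x$ with bounded coefficients.
Since $A_1,A_2\ge\gamma$, we get
$\|r\|_*^2\le{\rm const}\,/(\gamma|\phi|^2)$, whose time integral is
$O(\gamma^{-1})$. Finally, $\|\psi(0)-e\|=O(\gamma^{-1/2})$. Equation
(\ref{energy}) therefore gives $|P(t)-\av u|=O(\gamma^{-1/2})$ uniformly in $t$.
This proves Theorem 4.

\end{document}
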